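\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ob}[thm]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cls}{\mathrm{cls}}
\newcommand{\exo}{\mathrm{exo}}

\title[Logarithmic bounds for maximal operators]
{Logarithmic weak type bounds for maximal operators of exotic and non-exotic Laguerre and other semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nowak, Sj\"ogren and Szarek proved that the maximal operators of the classical and exotic Laguerre semigroups are of weak type $(1,1)$, with a constant depending on the dimension $d$ and on the type parameters. We show that the constant can be taken to be $C\log(d+1)$, where $C$ is absolute. The same bound holds for the Bessel and Ornstein--Uhlenbeck semigroups, and a logarithmic bound is also obtained for the Jacobi and hybrid Hermite--Laguerre--Jacobi semigroups. All these results come from one maximal theorem for symmetric submarkovian semigroups satisfying a Harnack inequality in time and a Hardy inequality. In that theorem the logarithm is optimal. Along dyadic times we obtain a dimension-free bound. Whether the full Laguerre maximal operator has such a bound remains open.
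\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

For $\alpha\in\R$, the Laguerre operator
$$
L_\alpha=-x\frac{d^2}{dx^2}-(\alpha+1-x)\frac{d}{dx}
$$
is formally symmetric with respect to the measure $d\mu_\alpha(x)=x^\alpha e^{-x}dx$ on $\R_+=(0,\infty)$. Two of its self-adjoint realizations concern us. The classical one, $L_\alpha^{\cls}$, exists for $\alpha>-1$ and is diagonalized by the Laguerre polynomials $L_n^\alpha$. The exotic one, $L_\alpha^{\exo}$, goes back to Hajmirzaahmad \cite{H} and is diagonalized by the functions $x^{-\alpha}L_n^{-\alpha}$. It generates a submarkovian semigroup when $\alpha<0$. In dimension $d$ one takes the exotic realization in a set $\E$ of coordinates and the classical one in the others. Let $\mathbb{T}_*^{\alpha,\E}$ be the maximal operator of the resulting semigroup, where now $\alpha\in\R^d$.

In the classical case, the weak type $(1,1)$ of this operator was proved by Muckenhoupt \cite{Mu} for $d=1$. The case $d>1$ was studied by Dinger and by Sasso, see the account in \cite{NSS}, after Sj\"ogren \cite{Sj} had treated the Ornstein--Uhlenbeck semigroup. The main theorem of Nowak, Sj\"ogren and Szarek \cite[Theorem 3.1]{NSS} gives the weak type $(1,1)$ for all $\E$ and all $\alpha$ for which the semigroup is defined on $L^1$. They also treat the Bessel and Jacobi settings, and Nowak \cite{No} recently covered tensor products of classical Hermite, Laguerre and Jacobi semigroups. The proofs in \cite{NSS,No} replace each one-dimensional kernel by a comparable expression. They therefore lose a constant factor in every coordinate, and they do not track the dependence on $\alpha$.

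Much more is known about the weak type $(1,1)$ norm $\mathsf{H}_d$ of the Euclidean heat maximal operator. Spector and Stockdale \cite{SS} proved $\mathsf{H}_d=O(\log d)$, and Wang, Yu, Zhang, Zhang and Zhao \cite[Theorem C]{W} improved this to $O(\log\log d)$. We know of no earlier subexponential bound in the Laguerre setting.

Our main result, Theorem \ref{thm:Lag}, is the estimate
\begin{equation}\label{main}
\big\|\mathbb{T}_*^{\alpha,\E}\big\|_{L^1(d\mu_\alpha)\to L^{1,\infty}(d\mu_\alpha)}\le C\log(d+1),
\end{equation}
with an absolute constant $C$, in the whole range of \cite[Theorem 3.1]{NSS}. The uniformity in $\alpha$ includes the limits $\alpha_i\to-1^+$ and $\alpha_i\to\pm\infty$. Theorems \ref{thm:Bes} and \ref{thm:Jac} give logarithmic bounds in the other settings of \cite{NSS} and in that of \cite{No}.

The proof uses no splitting into local and global parts, and none of the earlier weak type results. A Harnack inequality shows that a large value of $T_tf(x)$ persists for a short time, whose length depends on $x$ and $t$. This produces a measure on a level set in space-time. A maximum principle reduces the weak type estimate to a bound for the energy of that measure. We compute the energy by a sine transform in time, and a Hardy inequality shows that only $O(\log d)$ dyadic frequencies matter at each point. Both inequalities are additive under tensor products, so no constant gets raised to the power $d$. A logarithm arises from counting dyadic time frequencies in \cite{SS} as well, where the argument rests on partial balayage and on the Euclidean structure.

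The statement one would most like to have is \eqref{main} without the logarithm. We neither prove nor disprove it, and we do not reach the Euclidean rate $\log\log d$. We prove the dimension-free bound for dyadic times (Proposition \ref{prop:lac}), and we show that our general hypotheses cannot give less than a logarithm (Proposition \ref{prop:sharp}). By Observation \ref{ob:heat} and \cite[Theorem B]{W}, removing the logarithm from \eqref{main} would settle the problem of Stein and Str\"omberg \cite{StS} on the Hardy--Littlewood maximal operator for Euclidean balls.

Section \ref{sec:gen} contains the general maximal theorem. It is applied to the Laguerre semigroups in Section \ref{sec:Lag}, to the Bessel semigroups in Section \ref{sec:Bes}, and to the Jacobi and hybrid semigroups in Section \ref{sec:Jac}.

\subsection*{Notation}
The letters $C$ and $c$ denote positive absolute constants, and $X\lesssim Y$ means $X\le CY$. We write $\mathds{1}$ for the constant function $1$ and $r_+$ for $\max(r,0)$. For a function $V\ge0$ and a non-negative self-adjoint operator $A$ in $L^2(d\mu)$, the inequality $V\le A$ means that
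$$
\int V|h|^2\,d\mu\le\|A^{1/2}h\|_2^2,\qquad h\in\operatorname{Dom}A^{1/2}.
$$
By Fatou's lemma it is enough to check this on a core. If $V_i\le A_i$ and the $A_i$ act in different variables, then $\sum V_i\le\sum A_i$ by Fubini's theorem.

\section{A maximal theorem for symmetric semigroups} \label{sec:gen}

Let $(X,\mu)$ be a $\sigma$-finite measure space and $L$ a non-negative self-adjoint operator in $L^2(d\mu)$. Throughout this section we assume that $T_t=\exp(-tL)$ has a symmetric, jointly measurable kernel $p_t(x,y)\ge0$, and that $T_t\mathds{1}\le1$. We define $T_tf$ pointwise by means of the kernel and put
$$
T_*f=\sup_{t>0}T_t|f|.
$$

\begin{thm}\label{thm:gen}
Let $N\ge2$ and $\kappa\ge0$, and let $V\colon X\to[0,\infty)$ be measurable. Assume that
\begin{itemize}
\item[(H1)] $p_t(x,y)\le(s/t)^N e^{(s-t)V(x)}p_s(x,y)$ for $0<t<s$ and $x,y\in X$;
\item[(H2)] $V\le N(L+\kappa)$;
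\item[(H3)] the spectral subspace of $L$ corresponding to $[0,\kappa)$ has dimension at most one.
\end{itemize}
Then
$$
\mu\{x:T_*f(x)>\lambda\}\le\frac{C\log N}{\lambda}\|f\|_1,\qquad\lambda>0,\quad f\in L^1(d\mu).
$$
\end{thm}

Condition (H1) is the integrated form of $\partial_t\log p_t(x,y)\ge-N/t-V(x)$, an inequality of Li--Yau type \cite{LY}. It implies that the supremum defining $T_*f$ may be taken over rational $t$. Condition (H3) is void when $\kappa=0$.

We shall use Stein's maximal theorem \cite[p.\,73]{St} in the form
\begin{equation}\label{stein}
\|T_*h\|_2\le C\|h\|_2 .
\end{equation}
In $L^2$ its proof needs only the maximal ergodic theorem and the spectral theorem. Hence $C$ is absolute, and the identity $T_t\mathds{1}=\mathds{1}$ is not required.

\subsection{Technical preparation}
The next lemma is a form of the classical relation between energy and capacity; compare \cite{BPP}. It does not use (H1)--(H3).

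\begin{lem}\label{lem:en}
Let $P=T_\eps$ for some $\eps>0$, and let $0\le f\in L^1(d\mu)$. Let $\rho_1,\dots,\rho_m$ be bounded non-negative integrable functions such that $P^kf\ge\lambda$ a.e.\ on $\{\rho_k>0\}$ for each $k$. Put
$$
M=\sum_k\|\rho_k\|_1,\qquad Q=\sum_{k,l}\big\langle P^{|k-l|}\rho_k,\rho_l\big\rangle .
$$
Then $\lambda M^2\le4Q\|f\|_1$.
\end{lem}

\begin{proof}
We may assume $M>0$, and then $Q>0$. Set
$$
\phi_k=\sum_{l\ge k}P^{l-k}\rho_l,\qquad\Lambda=2Q/M,\qquad\rho_k'=\rho_k\chi_{\{\phi_k\le\Lambda\}}.
$$
Since $\sum_k\langle\rho_k,\phi_k\rangle\le Q$, Chebyshev's inequality gives $\sum_k\|\rho'_k\|_1\ge M/2$.

Let $\phi'_k=\sum_{l\ge k}P^{l-k}\rho'_l$, so that $\phi'_{m+1}=0$ and $\phi'_k=\rho'_k+P\phi'_{k+1}$. At points where $\rho'_k>0$ we have $\phi_k'\le\phi_k\le\Lambda$. At all other points $\phi'_k=P\phi'_{k+1}$. As $P\mathds{1}\le1$, backward induction shows that $\phi_k'\le\Lambda$ a.e.\ for every $k$. Therefore
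$$
\frac{\lambda M}{2}\le\sum_k\langle\rho'_k,P^kf\rangle=\langle P\phi'_1,f\rangle\le\Lambda\|f\|_1 . \qedhere
$$
\end{proof}

\subsection{Reduction to an energy estimate}
Fix $f\ge0$ and $\lambda>0$. If $T_*f(x)>\lambda$, there are rational $t,\delta>0$ such that
\begin{equation}\label{choice}
T_tf(x)>\lambda,\qquad\frac12\le\delta\Big(\frac Nt+V(x)\Big)\le1 .
\end{equation}
There are countably many such pairs. So it suffices to estimate $\mu(F)$ when $F$ is a finite disjoint union of sets $F_j$ of finite measure, and \eqref{choice} holds on $F_j$ with a fixed pair $(t_j,\delta_j)$. Let $I_j=[t_j,t_j+\delta_j)$. By (H1),
\begin{equation}\label{persist}
T_sf(x)\ge\lambda/e,\qquad x\in F_j,\quad s\in I_j.
\end{equation}
Define
$$
\rho_s=\sum_j\frac{\chi_{I_j}(s)}{\delta_j}\chi_{F_j},\qquad
Q=\int_0^\infty\!\!\int_0^\infty\big\langle T_{|s-r|}\rho_s,\rho_r\big\rangle\,ds\,dr,
$$
and notice that $\int\rho_s\,ds=\chi_F$.

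Let $\eps\to0$ through values of which all the $t_j$ and $\delta_j$ are integer multiples. By \eqref{persist}, Lemma \ref{lem:en} applies to the functions $\eps\rho_{k\eps}$, $k\ge1$, at the level $\lambda/e$, and $M=\mu(F)$. The double sums in the lemma are Riemann sums for $Q$. They converge because the functions $(s,r)\mapsto\langle T_{|s-r|}\chi_{F_i},\chi_{F_j}\rangle$ are continuous. Thus
$$
\lambda\,\mu(F)^2\le4e\,Q\,\|f\|_1,
$$
and Theorem \ref{thm:gen} is a consequence of the following estimate.

\begin{lem}\label{lem:Q}
One has $Q\lesssim\mu(F)\log N$.
\end{lem}

\subsection{Proof of Lemma \ref{lem:Q}}
Let $\Pi$ be the spectral projection of $L$ for $[0,\kappa)$, and let $\Pi^\perp=I-\Pi$. We write $Q=Q_1+Q_2+Q_3$ according to the decomposition
$$
T_{|s-r|}=\Pi T_{|s-r|}+\Pi^\perp T_{s+r}+\Pi^\perp\big(T_{|s-r|}-T_{s+r}\big).
$$

If $\Pi\ne0$, then by (H3) its range is spanned by an eigenfunction $\varphi$ of norm one. Hence
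$$
|Q_1|\le\Big(\int|\langle\rho_s,\varphi\rangle|\,ds\Big)^2\le\Big(\int_F|\varphi|\,d\mu\Big)^2\le\mu(F).
$$

Next, $Q_2=\|\Pi^\perp G\|_2^2$ with $G=\int T_s\rho_s\,ds$. For $h\in L^2(d\mu)$, \eqref{stein} gives
$$
|\langle G,h\rangle|\le\int_FT_*h\,d\mu\lesssim\mu(F)^{1/2}\|h\|_2 .
$$
So $Q_2\lesssim\mu(F)$.

To treat $Q_3$ we use the formula
$$
e^{-\xi|s-r|}-e^{-\xi(s+r)}=\frac4\pi\int_0^\infty\frac{\xi}{\xi^2+\omega^2}\sin(\omega s)\sin(\omega r)\,d\omega,\qquad\xi,s,r\ge0.
$$
Put $g_\omega=\int\rho_s\sin(\omega s)\,ds$. For $\xi\ge\kappa$ we have
$$
\frac{\xi}{\xi^2+\omega^2}\le\frac2{\xi+\omega}\le\frac4{\xi+\kappa+\omega}.
$$
The spectral theorem and Fubini's theorem then yield
\begin{equation}\label{Q3}
Q_3=\frac4\pi\int_0^\infty\Big\langle\frac{L}{L^2+\omega^2}\Pi^\perp g_\omega,g_\omega\Big\rangle d\omega
\le\frac{16}\pi\int_0^\infty\big\langle(L+\kappa+\omega)^{-1}g_\omega,g_\omega\big\rangle\,d\omega.
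\end{equation}

Let $h=(L+\kappa+\omega)^{-1}g_\omega$. By (H2), $\int(V/N+\omega)|h|^2d\mu\le\langle h,g_\omega\rangle$. Applying the Cauchy--Schwarz inequality to $\langle h,g_\omega\rangle$ with the weight $V/N+\omega$, we get
$$
\langle h,g_\omega\rangle\le\int_F\frac{|g_\omega|^2}{V/N+\omega}\,d\mu .
$$
In view of \eqref{Q3}, it remains to show that
\begin{equation}\label{freq}
\int_0^\infty\frac{|g_\omega(x)|^2}{V(x)/N+\omega}\,d\omega\le\log N+6,\qquad x\in F.
\end{equation}

Fix $x\in F_j$ and put $\Omega=1/t_j+V(x)/N$. From \eqref{choice} we have $\delta_j\le t_j$ and $1/\delta_j\le2N\Omega$. Since $g_\omega(x)$ is the mean of $\sin(\omega s)$ over $I_j$,
$$
|g_\omega(x)|\le\min\big(1,\;2\omega t_j,\;4N\Omega/\omega\big).
$$
Consider first $\omega\le\Omega$. If $V(x)/N\ge\Omega/2$, the integrand in \eqref{freq} is at most $2/\Omega$. Otherwise $t_j\le2/\Omega$, so $|g_\omega(x)|^2\le4\omega/\Omega$ and the integrand is at most $4/\Omega$. This range thus contributes at most $4$. The range $\Omega\le\omega\le4N\Omega$ contributes at most $\log(4N)$, and the range $\omega\ge4N\Omega$ at most $1/2$. This gives \eqref{freq}, and completes the proofs of Lemma \ref{lem:Q} and Theorem \ref{thm:gen}. \qed

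\subsection{Dyadic times and optimality}
Along dyadic times no assumption beyond the standing ones is needed. The next result therefore holds for every semigroup in this paper, in all dimensions.

\begin{prop}\label{prop:lac}
For $f\in L^1(d\mu)$ and $\lambda>0$,
$$
\mu\Big\{\sup_{k\in\mathbb{Z}}T_{2^k}|f|>\lambda\Big\}\le\frac{20}\lambda\|f\|_1 .
$$
\end{prop}

\begin{proof}
Let $F$ be a finite disjoint union of sets $F_k$ of finite measure, with $T_{2^k}|f|>\lambda$ on $F_k$. Apply Lemma \ref{lem:en} with $\chi_{F_k}$ placed at the time $2^k$. Then $M=\mu(F)$ and
$$
Q=\mu(F)+2\sum_{j<k}\big\langle T_{2^k-2^j}\chi_{F_j},\chi_{F_k}\big\rangle .
$$
For $j<k$ the spectral theorem gives
$$
\|T_{2^k-2^j}-T_{2^k}\|_{2\to2}\le\sup_{\xi\ge0}2^j\xi e^{-2^{k-1}\xi}\le2^{j-k}.
$$
So the last sum is at most
$$
\sum_k\big\langle T_{2^k}\mathds{1},\chi_{F_k}\big\rangle+\sum_{j<k}2^{j-k}\mu(F_j)^{1/2}\mu(F_k)^{1/2}\le2\mu(F).
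$$
Hence $Q\le5\mu(F)$, and the claim follows.
\end{proof}

The following example releases mass at prescribed times from sets of very small measure. This device is due to Ornstein \cite{Or}; see also Tao \cite{Tao}.

\begin{prop}\label{prop:sharp}
For each $N\ge2^{10}$ there is a semigroup on a finite set which satisfies {\rm(H1)--(H3)} and whose maximal operator has weak type $(1,1)$ norm at least $c\log N$.
\end{prop}

\begin{proof}
Let $k\ge2$ be the largest integer with $2^{2k+6}\le N$. Put $R=2^{k+4}$ and $\kappa=2^{-k}$, and let $0<\eps<1$. The space consists of the pairs of integers $(y,i)$ with $0\le y<2^k$ and $0\le i\le Ry$. The point $(y,i)$ has measure $\eps^i$.

We define a reversible Markov chain. In each column it jumps one step down at rate $R$ and one step up at rate $\eps R$. In the bottom row $i=0$ it also moves with generator $\sum_{j=1}^k2^{-j}(E_j-I)$, where $E_j$ averages over the dyadic blocks of length $2^j$. Finally, it is killed at rate $\kappa$. Every state is left at rate at most $V:=2R+2$, which gives (H1). Moreover $L\ge\kappa$ and $V\le N\kappa$, which gives (H2) and (H3).

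Let $f=\sum_y\eps^{-Ry}\chi_{\{(y,Ry)\}}$, so that $\|f\|_1=2^k$. By symmetry, $T_tf(x,0)$ is the sum over $y$ of the probabilities of passing from $(y,Ry)$ to $(x,0)$ in time $t$. We take $t=x+1\le2^k$ and estimate the limit of this sum as $\eps\to0$. The killing costs at most a factor $e^{-1}$. In the limit there are no upward jumps, and the chain reaches the bottom row at a time $S_y$ with mean $y$ and variance $y/R\le1/16$. Thus $|S_y-y|\le1/2$ with probability at least $3/4$.

Suppose that $j\ge2$, that $x$ lies in the right half of its block of length $2^j$, and that $y$ lies in the first quarter of that block. If $|S_y-y|\le1/2$, then $\sigma=t-S_y$ belongs to $[2^{j-2},2^{j+1}]$. The transition matrix of the bottom row at time $\sigma$ is
$$
\prod_{i=1}^k\Big(e^{-2^{-i}\sigma}I+\big(1-e^{-2^{-i}\sigma}\big)E_i\Big).
$$
Since $E_iE_j=E_j$ for $i\le j$, it is entrywise at least $e^{-2}(1-e^{-1/4})E_j$. So these $2^{j-2}$ values of $y$ contribute at least $c$ in total. Different $j$ give disjoint sets of $y$. At least half of the points $x$ have $(k-1)/2$ or more such indices $j$. For small $\eps$ we conclude that $T_*f\ge c(k-1)$ on a set of measure at least $2^{k-1}$.
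\end{proof}

\section{Classical and exotic Laguerre semigroup maximal operators} \label{sec:Lag}

\subsection{The Laguerre contexts in dimension one}
We recall the necessary facts from \cite[Sections 2 and 3.1]{NSS}. For $a>-1$ the operator $L_a^{\cls}$ has the simple eigenvalues $0,1,2,\dots$. Its semigroup is Markovian, and its kernel with respect to $\mu_a$ is
\begin{equation}\label{Lker}
G_t^a(x,y)=\frac{e^{t(a+1)/2}}{2\sinh(t/2)}\exp\Big(-\frac{x+y}{e^t-1}\Big)(xy)^{-a/2}I_a\Big(\frac{\sqrt{xy}}{\sinh(t/2)}\Big).
\end{equation}
For $\alpha<0$ put $a=-\alpha$. Multiplication by $x^a$ maps $L^2(d\mu_a)$ unitarily onto $L^2(d\mu_\alpha)$ and carries $L_a^{\cls}+a$ to $L_\alpha^{\exo}$. The exotic semigroup is submarkovian, and its kernel with respect to $\mu_\alpha$ is
\begin{equation}\label{Lexo}
\widetilde G_t^\alpha(x,y)=e^{-at}(xy)^aG_t^a(x,y).
\end{equation}

\subsection{The multi-dimensional context and the maximal theorem}
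Let $d\ge1$ and $\E\subset\{1,\dots,d\}$. We call $\alpha\in\R^d$ \emph{$\E$-admissible} if $\alpha_i<0$ for $i\in\E$ and $\alpha_i>-1$ for $i\notin\E$. This is exactly the range in \cite[Theorem 3.1]{NSS}. If an exotic parameter is positive, the semigroup is not defined on $L^1$.

Let $\mu_\alpha$ be the product of the measures $\mu_{\alpha_i}$. Let $\mathbb{L}_{\alpha,\E}$ be the sum of the operators $L_{\alpha_i}^{\exo}$, $i\in\E$, and $L_{\alpha_i}^{\cls}$, $i\notin\E$, each acting in its own variable. The semigroup $\mathbb{T}_t^{\alpha,\E}=\exp(-t\mathbb{L}_{\alpha,\E})$ has as kernel the product of the one-dimensional kernels, and $\mathbb{T}_*^{\alpha,\E}$ is its maximal operator.

\begin{thm}\label{thm:Lag}
There is an absolute constant $C$ such that, for all $d\ge1$, all $\E\subset\{1,\dots,d\}$ and all $\E$-admissible $\alpha$,
$$
\mu_\alpha\big\{x\in\R_+^d:\mathbb{T}_*^{\alpha,\E}f(x)>\lambda\big\}\le\frac{C\log(d+1)}{\lambda}\int_{\R_+^d}|f|\,d\mu_\alpha,
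\qquad\lambda>0,\quad f\in L^1(d\mu_\alpha).
$$
\end{thm}

The proof rests on two one-dimensional inequalities involving the same function,
$$
V_a(x)=\begin{cases}(x-a)^2/(4x),&a>1,\\ 1+x/4,&-1<a\le1.\end{cases}
$$
For related Li--Yau inequalities in the Bessel and Dunkl oscillator settings, see \cite{Ga,LQ}.

\begin{lem}\label{lem:Lag}
Let $a>-1$. Then
\begin{itemize}
\item[(a)] $\partial_t\log G_t^a(x,y)\ge-4/t-V_a(x)$ for $x,y,t>0$;
\item[(b)] $V_a\le L_a^{\cls}+2$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:Lag}]
Put $V_i=V_{\alpha_i}$ for $i\notin\E$, and $V_i=V_{-\alpha_i}-\alpha_i$ for $i\in\E$. By \eqref{Lexo} and the unitary equivalence preceding it, both parts of Lemma \ref{lem:Lag} hold for the $i$th kernel and the $i$th operator, with $V_i$ in place of $V_a$. Let $V(x)=\sum_iV_i(x_i)$. Summing over $i$, we get (H1) with $N=4d$, and
$$
V\le\mathbb{L}_{\alpha,\E}+2d\le N(\mathbb{L}_{\alpha,\E}+1).
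$$
This is (H2) with $\kappa=1$. The eigenvalues of $\mathbb{L}_{\alpha,\E}$ are $n_1+\dots+n_d+\sum_{i\in\E}|\alpha_i|$ with integers $n_i\ge0$. Only the one with $n=0$ can be smaller than $1$, so (H3) holds. Now apply Theorem \ref{thm:gen}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:Lag}}
Fix $t,y>0$ and put $q=1/(e^t-1)$, so that $q\le1/t$. Expanding $I_a$ in \eqref{Lker}, we see that
$$
G_t^a(x,y)=\sum_{n\ge0}c_n\psi_n(x),\qquad\psi_n(x)=x^ne^{-qx},
$$
with coefficients $c_n>0$. The series may be differentiated termwise in $x$. Since $\partial_tG_t^a=-L_aG_t^a$ in the variable $x$, part (a) will follow from the corresponding lower bound for each quotient $-L_a\psi_n/\psi_n$. A direct computation gives
\begin{align}
-\frac{L_a\psi_n}{\psi_n}&=\frac{n(n+a)}x-(2q+1)n+q(q+1)x-(a+1)q\label{term}\\
&=\frac{\big(2n+a-(2q+1)x\big)^2}{4x}-\frac{(x-a)^2}{4x}-q .\nonumber
\end{align}
The second expression settles the case $a>1$. For $-1<a\le1$ put $m=(n-1)_+$. Then $n(n+a)\ge m^2$ and $n\le m+1$, so \eqref{term} is at least
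$$
\frac{m^2}x-(2q+1)m+q(q+1)x-4q-1\ge-\frac x4-4q-1 .
$$
This proves (a).

Polynomials form a core for $(L_a^{\cls})^{1/2}$, and $\langle L_ah,h\rangle=\int x|h'|^2d\mu_a$ for a polynomial $h$. We may take $h$ real. Expanding the inequality $\int x(h'+\phi h)^2d\mu_a\ge0$ and integrating the cross term by parts, we obtain
$$
\langle L_ah,h\rangle\ge\int\big[(a+1-x)\phi+x\phi'-x\phi^2\big]h^2\,d\mu_a .
$$
For $a>1$ choose $\phi(x)=(a-x)/(2x)$. The bracket then equals $V_a-1/2$. For $-1<a\le1$ choose $\phi=-1/2$. The bracket then equals $x/4-(a+1)/2$, which is at least $V_a-2$. In both cases the boundary terms vanish, and (b) follows. \qed

\subsection{Comparison with the Euclidean heat semigroup}

\begin{ob}\label{ob:heat}
For all $\E$ and all $\E$-admissible $\alpha$, the weak type $(1,1)$ norm of $\mathbb{T}_*^{\alpha,\E}$ is at least $\mathsf{H}_d$.
\end{ob}

\begin{proof}
Let $0\le f\in C_c(\R^d)$, put $\mathbf{1}=(1,\dots,1)$, and let $f_\eps(x)=f((x-\mathbf{1})/\eps)$. Since $I_a(z)\sim e^z/\sqrt{2\pi z}$ as $z\to\infty$, formulas \eqref{Lker} and \eqref{Lexo} give
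$$
\lim_{\eps\to0}\mathbb{T}^{\alpha,\E}_{\eps^2t}f_\eps(\mathbf{1}+\eps u)=e^{t\Delta}f(u),\qquad u\in\R^d,\quad t>0.
$$
The density of $\mu_\alpha$ is continuous and positive at $\mathbf{1}$. Fatou's lemma therefore transfers the weak type estimate, with the same constant, to $\sup_te^{t\Delta}f$. Such functions $f$ suffice to compute $\mathsf{H}_d$.
\end{proof}

\section{Classical and exotic Bessel semigroup maximal operators} \label{sec:Bes}

\subsection{The Bessel contexts in dimension one}
The Bessel operator and its measure on $\R_+$ are
$$
B_\nu=-\frac{d^2}{dx^2}-\frac{2\nu+1}x\frac d{dx},\qquad d\eta_\nu(x)=x^{2\nu+1}dx .
$$
For $a>-1$ the classical realization $B_a^{\cls}$ generates a Markovian semigroup with kernel
$$
W_t^a(x,y)=\frac1{2t}\exp\Big(-\frac{x^2+y^2}{4t}\Big)(xy)^{-a}I_a\Big(\frac{xy}{2t}\Big).
$$
For $\nu=-a<0$, multiplication by $x^{2a}$ maps $L^2(d\eta_a)$ unitarily onto $L^2(d\eta_\nu)$ and carries $B_a^{\cls}$ to the exotic realization $B_\nu^{\exo}$. The exotic semigroup is submarkovian and has kernel $(xy)^{2a}W_t^a(x,y)$. For these facts see \cite[Section 4.1]{NSS}.

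\subsection{The multi-dimensional context and the maximal theorem}
For an $\E$-admissible $\nu\in\R^d$ we form tensor products as in Section \ref{sec:Lag}, and denote the maximal operator by $\mathbb{W}_*^{\nu,\E}$.

\begin{thm}\label{thm:Bes}
For all $d\ge1$, all $\E$ and all $\E$-admissible $\nu$,
$$
\big\|\mathbb{W}_*^{\nu,\E}\big\|_{L^1(d\eta_\nu)\to L^{1,\infty}(d\eta_\nu)}\le C\log(d+1).
$$
\end{thm}

\begin{proof}
Let $U_a(x)=a^2/x^2$ for $a>1$, and $U_a=0$ for $-1<a\le1$. For fixed $t$ and $y$, the kernel $W_t^a(x,y)$ is a series with positive coefficients in the functions $\psi_n(x)=x^{2n}e^{-x^2/(4t)}$. We have
$$
-\frac{B_a\psi_n}{\psi_n}=\frac{4n(n+a)}{x^2}-\frac{2n+a+1}t+\frac{x^2}{4t^2}
=\Big(\frac{2n+a}x-\frac x{2t}\Big)^2-\frac{a^2}{x^2}-\frac1t .
$$
When $-1<a\le1$, the middle expression is at least $(2m/x-x/(2t))^2-4/t$, where $m=(n-1)_+$. Hence, for all $a>-1$,
$$
\partial_t\log W_t^a(x,y)\ge-4/t-U_a(x).
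$$

For $a>1$ the operator $B_a$ is essentially self-adjoint on $C_c^\infty(\R_+)$. For $h$ in this space, Hardy's inequality reads
$$
a^2\int_0^\infty|h|^2x^{2a-1}dx\le\int_0^\infty|h'|^2x^{2a+1}dx .
$$
Thus $U_a\le B_a^{\cls}$ for all $a>-1$. Both inequalities pass unchanged to the exotic case $\nu=-a$. Summing over the coordinates, we can apply Theorem \ref{thm:gen} with $N=4d$ and $\kappa=0$.
\end{proof}

\section{Jacobi and hybrid semigroup maximal operators} \label{sec:Jac}

\subsection{The Jacobi and Hermite contexts in dimension one}
It is convenient to move the Jacobi setting from $(-1,1)$ to $(0,1)$ by an affine change of variable. Let $a,b>-1$ and $\theta=a+b+2$. The classical Jacobi semigroup is $T_t^{a,b}=\exp(t\J)$, where
$$
\J=x(1-x)\frac{d^2}{dx^2}+(a+1-\theta x)\frac d{dx}.
$$
It is Markovian and symmetric with respect to $x^a(1-x)^bdx$, and it has a continuous kernel $G_t^{a,b}(x,y)$. The eigenfunctions of $-\J$ are polynomials, and the eigenvalues are $\lambda_m=m(m+\theta-1)$, $m\ge0$.

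In the exotic settings of \cite[Section 5.1]{NSS} the measure is $x^\alpha(1-x)^\beta dx$, and one or both of $\alpha,\beta$ are declared exotic. As before, exotic parameters must be negative and classical ones larger than $-1$. Let $(a,b)$ be the pair obtained from $(\alpha,\beta)$ by changing the sign of the exotic entries. The kernel is then
\begin{equation}\label{Jexo}
e^{-\gamma t}w(x)w(y)G_t^{a,b}(x,y),
\end{equation}
where
$$
(w,\gamma)=\begin{cases}
\big(x^a,\;a(b+1)\big)&\text{if only $\alpha$ is exotic},\\
\big((1-x)^b,\;(a+1)b\big)&\text{if only $\beta$ is exotic},\\
\big(x^a(1-x)^b,\;a+b\big)&\text{if both are exotic}.
\end{cases}
$$
Multiplication by $w$ is a unitary equivalence between $-\J+\gamma$ and the exotic Jacobi operator. The classical case corresponds to $(w,\gamma)=(1,0)$. In all four cases we write $\theta=a+b+2$.

The Hermite setting is that of the Ornstein--Uhlenbeck operator $L_H=-\frac12\frac{d^2}{dx^2}+x\frac d{dx}$ in $L^2(\R,e^{-x^2}dx)$, whose eigenvalues are $0,1,2,\dots$.

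\subsection{The hybrid context and the maximal theorem}
Consider an operator $\mathbb{L}=\sum_{i=1}^dc_iA_i$ with $1\le c_i\le2$. Each $A_i$ acts in the $i$th variable and is a Hermite, Laguerre or Jacobi operator, classical or exotic, with parameters as above. The factors $c_i$ allow for the normalization in \cite{No}. Let $D$ be the set of Jacobi coordinates, and let $\theta_i$ be the value of $\theta$ for $i\in D$.

\begin{thm}\label{thm:Jac}
The maximal operator of $\exp(-t\mathbb{L})$ is of weak type $(1,1)$ with respect to the product measure, with norm at most
$$
C\log\Big(1+d+\sum_{i\in D}\big(\theta_i+\theta_i^{-1}\big)\Big).
$$
In particular, the Ornstein--Uhlenbeck maximal operator in $\R^d$ has weak type $(1,1)$ norm at most $C\log(d+1)$.
\end{thm}

This contains \cite[Theorem 5.4]{NSS} and the main theorem of \cite{No}. We need two lemmas. The second is the non-strict form of \cite[Conjecture 5.3]{NSS}.

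\begin{lem}\label{lem:JH}
For $a,b>-1$, $0<t<s$ and $x,y\in(0,1)$,
$$
G_t^{a,b}(x,y)\le(s/t)^{\theta+3}e^{4(\theta+3)(s-t)}G_s^{a,b}(x,y).
$$
\end{lem}

\begin{lem}\label{lem:JM}
The semigroups with kernels \eqref{Jexo} are submarkovian.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:Jac}]
All factors are submarkovian, by Lemma \ref{lem:JM} in the Jacobi case. The Laguerre coordinates were dealt with in Section \ref{sec:Lag}.

For a Hermite coordinate, let $v$ be the logarithm of the Mehler kernel. It is quadratic in $x$, with $\partial_x^2v=-2/(e^{2t}-1)\ge-1/t$. So
$$
\partial_tv=\tfrac12\partial_x^2v+\tfrac12(\partial_xv-x)^2-\tfrac12x^2\ge-\frac1{2t}-\frac{x^2}2 .
$$
Expanding $\int(h'-xh)^2e^{-x^2}dx\ge0$ for polynomials $h$ gives $x^2/2\le L_H+1/2$. Here we take $V_i=x^2/2$.

For a Jacobi coordinate, Lemma \ref{lem:JH} and \eqref{Jexo} give (H1) with exponent $\theta_i+3$ and the constant function $V_i=4(\theta_i+3)+\gamma_i$. Since $A_i\ge\gamma_i$, we have $V_i\le A_i+4(\theta_i+3)$.

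Put $V=\sum_ic_iV_i(x_i)$ and $S=24d+8\sum_{i\in D}\theta_i$. Then (H1) holds with exponent $S$, and $V\le\mathbb{L}+S$. Let $\kappa$ be the smallest of the numbers $1$ and $\theta_i$, $i\in D$. The lowest eigenvalue of $\mathbb{L}$ is simple, and all the others are at least $\kappa$. Theorem \ref{thm:gen} now applies with $N=S/\kappa$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:JH} and \ref{lem:JM}}
Both proofs use the functions $e_{k,l}(x)=x^k(1-x)^l$ and the identity
\begin{equation}\label{lower}
(\J+\lambda_m)e_{k,l}=k(k+a)e_{k-1,l}+l(l+b)e_{k,l-1},\qquad m=k+l.
\end{equation}
It holds on $(0,1)$ for all real $k$ and $l$, with $\lambda_m=m(m+\theta-1)$. For integer $k,l$ it expresses the well-known duality between the Wright--Fisher diffusion and a death process; see \cite{Tav}.

\begin{proof}[Proof of Lemma \ref{lem:JH}]
Let $\mathcal{P}_m$ be the cone generated by the $e_{k,l}$ with integers $k,l\ge0$ and $k+l=m$. By \eqref{lower}, $\J+\lambda_m$ maps $\mathcal{P}_m$ into $\mathcal{P}_{m-1}$ for $m\ge1$. Since $k(k+a)\ge(k-1)_+^2$, and similarly for $l$, the Cauchy--Schwarz inequality gives
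$$
\frac{k(k+a)}x+\frac{l(l+b)}{1-x}\ge\big((k-1)_++(l-1)_+\big)^2\ge m(m-4).
$$
Thus, for $g\in\mathcal{P}_m$,
\begin{equation}\label{cone}
(\J+\lambda_m)g\ge m(m-4)g,\qquad\text{that is,}\qquad\J g\ge-(\theta+3)mg .
\end{equation}

Take $f\in\mathcal{P}_M$ with $M\ge4$. Define $u_M(t)=e^{-\lambda_Mt}f$ and, for $0\le m<M$,
$$
\partial_tu_m=-\lambda_mu_m+(\J+\lambda_{m+1})u_{m+1},\qquad u_m(0)=0.
$$
Then $u_m(t)\in\mathcal{P}_m$. The sum $u=\sum_mu_m$ is a polynomial of degree at most $M$ in $x$ and solves $\partial_tu=\J u$ with $u(0)=f$. Hence $u(t)=T_t^{a,b}f$. We claim that
\begin{equation}\label{degree}
\sum_mm\,u_m\le(4+1/t)\,u .
\end{equation}

Only the terms with $m\ge4$ need attention. Put $f_M=f$, and $f_{m-1}=(\J+\lambda_m)f_m/(m(m-4))$ for $5\le m\le M$. By \eqref{cone} we have $f_4\ge f_5\ge\dots\ge f_M\ge0$ pointwise. Moreover $u_m=z_m(t)f_m$ for $4\le m\le M$, where the $z_m$ are non-negative and satisfy
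$$
z_m'=-\lambda_mz_m+(m+1)(m-3)z_{m+1},\qquad z_{M+1}=0.
$$
Let $\mathbb{E}$ denote the mean over $m\in\{4,\dots,M\}$ with weights proportional to $z_m(t)$, and let $n(t)=\mathbb{E}\,m$, so that $n\ge4$. Using $\lambda_m=m(m-4)+(\theta+3)m$, we find
$$
n'=-\mathbb{E}\,m(m-4)-(\theta+3)\big(\mathbb{E}\,m^2-n^2\big)\le-n(n-4)\le-(n-4)^2 .
$$
Therefore $n(t)\le4+1/t$. Since $f_m(x)$ is non-increasing in $m$, Chebyshev's sum inequality gives $\sum_{m\ge4}m\,u_m\le n(t)\sum_{m\ge4}u_m$. This proves \eqref{degree}.

From \eqref{cone} and \eqref{degree} we get $\partial_tu\ge-(\theta+3)(4+1/t)u$. Integration gives the asserted inequality for $T_t^{a,b}f$ and $T_s^{a,b}f$. Every continuous $f\ge0$ on $[0,1]$ is the uniform limit of its Bernstein polynomials, which belong to the cones $\mathcal{P}_M$. So the inequality extends to all such $f$, and hence to the kernels.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:JM}]
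The exotic measure is $w^{-2}x^a(1-x)^bdx$, so we must show that $T_t^{a,b}(1/w)\le e^{\gamma t}/w$. Formula \eqref{lower}, with $(k,l)$ equal to $(-a,0)$, $(0,-b)$ or $(-a,-b)$, shows that $\J(1/w)=\gamma/w$ on $(0,1)$.

Given $K>0$, let $\Phi$ be a smooth, concave, non-decreasing function on $[0,\infty)$ such that $\Phi(r)=r$ for $r\le K$ and $\Phi$ is constant for large $r$. Then $g=\Phi(1/w)$ is smooth on $[0,1]$, and by concavity
$$
\J g\le\Phi'(1/w)\,\gamma/w\le\gamma g.
$$
Approximating $g$ by polynomials in $C^2[0,1]$, we see that $\partial_tT_t^{a,b}g=T_t^{a,b}\J g\le\gamma T_t^{a,b}g$. Thus $T_t^{a,b}g\le e^{\gamma t}g\le e^{\gamma t}/w$. Letting $K\to\infty$ and using Fatou's lemma finishes the proof.
\end{proof}

\end{document}
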